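\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{thrm}{Theorem}
\newtheorem{corr}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}
\newtheorem{lem}{Lemma}
\newcommand{\obs}{\par\smallskip\noindent{\bf Remark. }}
\newcommand{\step}[1]{\par\smallskip\noindent{\it #1.} }
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\title[Normal $CR$ manifolds with degenerate Levi form]{Automorphism
groups of normal $CR$ manifolds with degenerate Levi form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{AMS classification: 32V05, 32M05, 32M18, 53C25.}

\begin{abstract}
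We show that a compact normal $CR$ 3-manifold whose Levi form is not
identically zero has compact automorphism group, unless it is one of the
hypersurfaces $|z|^2+|w|^{2m}=1$. In every dimension we obtain the
analogous classification, with the polynomial ellipsoids as the only
exceptions, for compact normal $CR$ manifolds which are embeddable, or
pseudoconvex without complex curves. The Greene--Krantz conjecture follows
for domains with connected normal boundary.
\end{abstract}
\maketitle

\section{Introduction}

We call a $CR$ manifold of hypersurface type {\it normal} when one of its
infinitesimal automorphisms is everywhere transversal to the complex
tangent hyperplanes. The strictly pseudoconvex normal $CR$ manifolds are
those underlying Sasakian metrics. In this paper the Levi form may
degenerate, even on open sets, and it may change sign. In dimension 3 we
thus deal with all the $CR$ structures underlying normal almost contact
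structures \cite{gei}.

Belgun \cite{bel}, continuing \cite{fs}, proved that the identity component
of the automorphism group of a strictly pseudoconvex normal $CR$ structure
on $S^3$ is a circle or a 2-torus, unless the structure is the standard one.
The strictly pseudoconvex case is well understood in all dimensions. By a
theorem of Schoen \cite{sch}, following work of Webster, Burns and Lee (see
\cite{lee}), the sphere is the only compact example, normal or not, with
non-compact group. The consequences for Sasakian geometry are drawn in
\cite{bgs}. These results rely on the Tanaka--Webster or the Cartan
connection, which do not exist where the Levi form degenerates.

For degenerate Levi forms, the closest results concern smoothly bounded
domains in $\C^{n+1}$. Such a domain with non-compact group is expected to be
a {\it polynomial ellipsoid} $\{|z|^2+P(w)<1\}$ (Definition \ref{ell}), and
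Greene and Krantz conjectured that its orbits accumulate only at points of
finite type; see \cite{ik}. Bedford and Pinchuk obtained the classification
for pseudoconvex domains of finite type and Levi corank at most one
\cite{bp1}, for convex domains of finite type \cite{bp2}, and for
real-analytic boundaries in $\C^2$ \cite{bp3}. Fu, Isaev and Krantz
\cite{fik} settled the Reinhardt case. Zimmer treated convex domains whose
limit set meets two closed complex faces \cite{z1}, and described the group
of a pseudoconvex domain of finite type having an orbit with two boundary
accumulation points \cite{z2}.
\smallskip

Our purpose is to show that one transversal symmetry can replace all these
hypotheses. In dimension 3 we only ask the Levi form to be non-zero {\it at
one point}, and this cannot be weakened. The full automorphism group is then
compact, except for the hypersurfaces $|z|^2+|w|^{2m}=1$ (section 3, Theorem
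\ref{main}). We deduce the list of all possible identity components
(Corollary \ref{list}), which contains that of \cite{bel}. No embeddability,
pseudoconvexity, finite type or analyticity is assumed.

In higher dimensions Theorem \ref{main} applies to the compact normal $CR$
manifolds which can be immersed in some $\C^d$, with arbitrary Levi form,
and to the abstract pseudoconvex ones containing no complex curve. The
exceptions are exactly the polynomial ellipsoids. Both conjectures above
follow for domains with connected normal boundary (Corollary \ref{dom}). We
make no claim about them in the absence of a transversal symmetry.

Several ingredients are borrowed. Decomposing the automorphism algebra under
the circle action is central in \cite{bel}, and, together with the study of
the orbit of the centre, in the theory of circular domains \cite{bku}.
Embedding by Fourier components follows Epstein \cite{ep}. That an additional
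vector field forces a polynomial model to be balanced was shown, under
non-degeneracy hypotheses, in \cite{bp2} and \cite{kmz}. Here the existence of
a polynomial model has to be proved as well, since finite type is not known
in advance.
\smallskip

Section 2 constructs a circle action and, in most cases, an affine cone
containing the manifold. Theorem \ref{main} is stated in section 3 and
proved in sections 3 to 5. The groups are described in section 6, and
section 7 deals with domains.

\section{Preliminaries: the circle action and the associated cone}

\noindent{\bf Convention.} $M$ is a compact connected $C^\infty$ manifold of
dimension $2n+1\ge3$. A $CR$ structure on it is a hyperplane field $Q$ with
a complex structure $J$ such that $T^{0,1}M\subset Q\otimes\C$ is involutive.
We do not assume that $Q$ is contact. $CR$ functions and maps are smooth,
and the group $G=\Aut(M)$ of $CR$ diffeomorphisms has the $C^\infty$
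topology.

\begin{defi}
A {\em $CR$ Reeb vector field} is a vector field $T$, everywhere transversal
to $Q$, whose flow preserves $(Q,J)$. $M$ is {\em normal} if it has one.
\end{defi}

Given $T$, let $\eta$ be the 1-form with kernel $Q$ and $\eta(T)=1$. It is
$T$-invariant, $\iota_Td\eta=0$, and the Levi form is
$d\eta(\cdot,J\cdot)|_Q$. Setting $J\partial_s=T$ turns $N:=M\times\R$ into a
complex manifold, in which $M=\{s=0\}$ and $\eta=d^cs$. Here
$d^c=i(\bar\partial-\partial)$. We shall assume one of the following:
\begin{itemize}
\item[(A)] $n=1$ and the Levi form is not identically zero;
\item[(B)] $M$ admits a $CR$ immersion into some $\C^d$;
\item[(C)] $M$ is pseudoconvex (the Levi form of $\eta$ or of $-\eta$ is
everywhere $\ge0$) and contains no germ of complex curve.
\end{itemize}
Condition (C) holds for pseudoconvex manifolds of finite D'Angelo type. For
the classical lemmas of Ahlfors and Brody used next, see \cite{duv}.

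\begin{lem}\label{ent}
Under {\rm (A)}, {\rm (B)} or {\rm (C)}, every holomorphic map
$\gamma:\C\to N$ with image in $M$ is constant.
\end{lem}
\begin{proof}
This is clear under (C), and is Liouville's theorem under (B). Let $n=1$ and
let $\gamma$ be non-constant; it is tangent to $Q$. Fix a Hermitian metric
on $Q$, with area form $\sigma$, and write $\beta|_Q=[\beta]\sigma$ for a
2-form $\beta$. By Ahlfors' lemma there are discs in $\C$ for which the ratio
of boundary length to area, measured through $\gamma$, tends to 0. Let $\nu$
be a weak limit of the images in $M$ of their normalized area measures. It
is a probability measure, and Stokes' formula gives
$$\int_M[d\alpha]\,d\nu=0\quad\text{for every 1-form }\alpha .$$
Taking $\alpha=u\eta$ with $u\in C^\infty(M)$, we see that $d\eta=0$ on the
support of $\nu$.

Let $X$ be a section of $Q$, with flow $\psi_t$, and let $\alpha_X$ be a
1-form extending $\iota_X\sigma$. Taking $\alpha=u\alpha_X$ gives
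$\int(Xu+cu)\,d\nu=0$, where $c=[d\alpha_X]$. The functions
$u_t=(u\circ\psi_t)\exp\int_0^tc\circ\psi_\tau\,d\tau$ satisfy
$\partial_tu_t=Xu_t+cu_t$, so $\int u_t\,d\nu$ is constant. Hence $\psi_t$
preserves the support of $\nu$. The union of the $T$-orbits meeting this
support is therefore invariant under the flows of $T$ and of all sections of
$Q$. These fields span $TM$, so the union is $M$. Thus $d\eta\equiv0$, and
(A) fails.
\end{proof}

\begin{lem}\label{cpt}
Under {\rm (A)}, {\rm (B)} or {\rm (C)}, the group
$G_T=\{F\in G:F_*T=T\}$ is a compact Lie group, for every $CR$ Reeb vector
field $T$.
\end{lem}
\begin{proof}
Each $F\in G_T$ extends to the biholomorphism $F\times\mathrm{id}$ of $N$,
which preserves $s$. Suppose the differentials of these maps are not
uniformly bounded. Then there are $F_j\in G_T$ and holomorphic discs
$\gamma_j$, centred on $M$ and with uniformly bounded derivatives, such that
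$|(F_j\circ\gamma_j)'(0)|\to\infty$. By Brody's lemma, suitable maps
$\zeta\mapsto F_j\gamma_j(\zeta_j+r_j\zeta)$, with $r_j\to0$, subconverge to
a non-constant entire curve. The functions
$s\circ F_j\circ\gamma_j=s\circ\gamma_j$ are uniformly Lipschitz, so $s$ is
constant on this curve. After a translation in $s$, this contradicts Lemma
\ref{ent}.

By the Cauchy estimates, the derivatives of each order of the elements of
$G_T$, and of their inverses, are then uniformly bounded. So $G_T$ is
compact. It preserves a Riemannian metric, hence is a Lie group.
\end{proof}

The closure of the flow of $T$ is thus a torus, and transversality is an
open condition on its Lie algebra. {\it From now on we choose $T$ to generate
an effective action of $S^1=\R/2\pi\Z$.} It extends to a proper holomorphic
action of $\C^*$ on $N$. The quotient $B=M/S^1=N/\C^*$ is a compact complex
orbifold, and $N\to B$ is locally $(D\times\C^*)/\Gamma\to D/\Gamma$, with
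$\Gamma$ finite cyclic. The form $d\eta$ descends to a $(1,1)$-form $\omega$
on $B$.

Let $\LL_k$ be the coherent sheaf on $B$ of holomorphic functions on $N$
which are homogeneous of degree $k$. Through $f\mapsto e^{ks}f$, its global
sections are identified with
$$A_k=\{f\text{ a $CR$ function on }M:\ Tf=ikf\},$$
and $A_0=\C$. Every $CR$ function is the $C^\infty$-convergent sum of its
Fourier components $f_k\in A_k$. Let $r$ be a common multiple of the orders
of the groups $\Gamma$. Then $\LL_r$ is a line bundle,
$\LL_{k+jr}=\LL_k\otimes\LL_r^{j}$, and the modulus on $M$ is an orbifold
metric on $\LL_r$ with curvature form $r\omega$. We call $T$ {\it ample} if
$\LL_r$ is ample.

\begin{prop}\label{amp}
Under {\rm (B)} or {\rm (C)}, or if $n=1$ and $\int_B\omega\ne0$, one of
$\pm T$ is ample.
\end{prop}
\begin{proof}
If $n=1$, then $B$ is a compact Riemann surface and
$\deg\LL_r=\frac r{2\pi}\int_B\omega$.

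Assume (B). Truncating Fourier series, we find non-constant $f_j\in A_{k_j}$
which together immerse $M$. Their extensions then immerse $N$. Suppose two of
the $k_j$ have opposite signs, say $k_1>0>k_2$. Then $f_1^{-k_2}f_2^{k_1}$ is
a non-zero constant, so $f_1$ has no zeros and each $f_j^{k_1}/f_1^{k_j}$ is
constant. This is impossible for an immersion of $N$. So we may assume that
all $k_j>0$, and that they divide $r$. As $Tf_j=ik_jf_j$, the $f_j$ have no
common zero. The sections $f_j^{r/k_j}$ of $\LL_r$ define a map on $N$ with
discrete fibres, hence a finite map from $B$ to a projective space. So
$\LL_r$ is ample.

Assume (C), and choose the sign of $T$ so that $\omega\ge0$. Let
$Z\subset B$ be an irreducible analytic subset of dimension $e>0$. Suppose
$\int_Z\omega^e=0$. Then, in an orbifold chart, $\omega|_Z$ has constant
rank $<e$ on an open set of smooth points. Its kernel defines a foliation by
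complex submanifolds, on which $\omega$ vanishes. These lift locally to
complex submanifolds of $M$ tangent to $Q$, contradicting (C). Hence
$\LL_r^e\cdot Z>0$ for all such $Z$.

The case $Z=B$ shows that $M$ has a strictly pseudoconvex point. Hsiao and
Li \cite{hl} proved that $\dim A_k$ grows like $k^n$ on every compact
connected pseudoconvex $CR$ manifold with a transversal $CR$ circle action
and a strictly pseudoconvex point. So $B$ is a Moishezon space. On such a
space, a line bundle with positive top self-intersection on every irreducible
subspace of positive dimension is ample (the Nakai--Moishezon criterion; see
\cite[3.11]{kol}).
\end{proof}

Suppose $T$ is ample. We recall the standard construction of its cone. We
have $A_k=0$ for $k<0$, and $R=\bigoplus_{k\ge0}A_k$ is finitely generated, by
GAGA and Serre's finiteness theorem. For $0\neq g\in A_{jr}$, $j>0$, the ring
$R[1/g]$ consists of the algebraic sections of $\bigoplus_{k\in\Z}\LL_k$
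over the affine set $\{g\ne0\}$. Its spectrum is the part of $N$ above this
set. Thus $V=\operatorname{Spec}R$ is a normal affine variety, on which
$\C^*$ acts with positive weights and one fixed point $o$, and
$V\smallsetminus\{o\}=N$. The manifold $M$ is the boundary of the bounded
domain
$$\Omega:=\{s<0\}\cup\{o\}\subset V .$$
Every $CR$ function $\sum f_k$ has the holomorphic extension
$\sum e^{ks}f_k$ to $\Omega$, which is smooth up to $M$.

\section{Main statement. The automorphisms of the filling}

\begin{defi}[\cite{bp1}]\label{ell}
Let $k\ge1$, $l\ge0$, $k+l=n+1$, and let $m_1,\dots,m_l\ge2$ be integers. Put
$\mathrm{wt}\,\alpha=\sum\alpha_j/m_j$, and let
$$P(w)=\sum_{\mathrm{wt}\,\alpha=\mathrm{wt}\,\beta=1}
a_{\alpha\beta}\,w^\alpha\bar w^\beta$$
be real, and positive for $w\ne0$. The domain
$D_P=\{|z|^2+P(w)<1\}\subset\C^k\times\C^l$ and its boundary $\Sigma_P$ are
called {\em polynomial ellipsoids}.
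\end{defi}

\obs Allowing some $m_j=1$ gives nothing new. Indeed, if $w'$ denotes those
variables and $w''$ the others, completing the square gives
$P=h(w'+g(w''))+P''(w'')$, with $h$ a positive definite Hermitian form and
$g$ a polynomial map. After a polynomial change of coordinates, the first
term is absorbed in $|z|^2$. Note also that $\Sigma_P$ is normal, because of
the flow $(e^{it}z,e^{it/m_j}w_j)$.

\begin{thrm}\label{main}
Let $M$ be a compact connected normal $CR$ manifold of dimension $2n+1\ge3$.
Assume that {\rm (A)} $\dim M=3$ and the Levi form is non-zero at some
point, or {\rm (B)} $M$ has a $CR$ immersion into some $\C^d$, or {\rm (C)}
$M$ is pseudoconvex and contains no germ of complex curve. Then exactly one
of the following holds.
\begin{enumerate}
\item $\Aut(M)$ is a compact Lie group. It preserves, up to sign, a $CR$ Reeb
vector field which generates a circle action.
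\item $M$ is $CR$ diffeomorphic to a polynomial ellipsoid
$\Sigma_P\subset\C^k\times\C^l$, and $\Aut(M)$ is a Lie group which maps onto
$PU(k,1)$ with compact kernel.
\end{enumerate}
In dimension 3, the second case means that
$M\simeq\{|z|^2+|w|^{2m}=1\}\subset\C^2$ for an integer $m\ge1$.
\end{thrm}

\noindent{\bf Examples.} Condition (A) cannot be dropped: the automorphism
group of the Levi-flat manifold $S^1\times\mathbb{CP}^1$ contains
$\mathrm{Diff}(S^1)$. For $n\ge2$, pseudoconvexity together with a strictly
pseudoconvex point is not enough. Indeed, let $M$ be the unit sphere bundle
$\{|z|^2+|v|^2=1\}$ in $\C\oplus\mathcal O(-1)\to\mathbb{CP}^{n-1}$. It is
normal, pseudoconvex, and strictly so for $v\ne0$. The group $SU(1,1)$ acts
on it by $(z,v)\mapsto(az+b,v)/(cz+d)$. It contains $\mathbb{CP}^{n-1}$, so it
is not an ellipsoid.
\smallskip

The group of $\Sigma_P$ is computed in Theorem \ref{grp}. The second sentence
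of (1) follows from the first. Indeed, let $\chi(F)=\pm1$ record the action
of $F$ on the coorientation of $Q$. Then $T_1=\int_G\chi(F)F_*T\,dF$ is a $CR$
Reeb vector field with $F_*T_1=\chi(F)T_1$. The same relation holds on the Lie
algebra of the closure of the flow of $T_1$, which contains a periodic $CR$
Reeb vector field. So we have to prove that {\it $G$ is compact unless $M$ is
a polynomial ellipsoid}.

We first pass from $M$ to $\Omega$. Call a {\it filling} a bounded domain in
a normal affine variety of dimension $n+1$ with the following properties: its
boundary is smooth and lies in the regular locus, the complement of its
closure is connected, and the $CR$ functions on the boundary extend
holomorphically to the domain, smoothly up to the boundary. If $T$ is ample,
$\Omega$ is a filling.

\begin{lem}\label{ext}
A $CR$ diffeomorphism $F$ between the boundaries of two fillings
$\Omega_i\subset V_i$ extends to a biholomorphism $\Omega_1\to\Omega_2$,
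smooth up to the boundary.
\end{lem}
\begin{proof}
Extend the components of $F$. By the maximum principle, the extension
$\hat F$ takes values in $V_2$. Its fibres over
$V_2\smallsetminus\overline\Omega_2$ are compact analytic sets, hence finite,
so $\hat F$ is open at their points. Therefore
$\hat F(\overline\Omega_1)\smallsetminus\overline\Omega_2$ is open and closed
in $V_2\smallsetminus\overline\Omega_2$. Being bounded, it is empty.

The differential of $\hat F$ is invertible along the boundary. So $\hat F$
is locally biholomorphic on a dense connected open set
$\Omega_1^\circ\subset\Omega_1$ containing a collar of the boundary, and
$\hat F(\Omega_1^\circ)\subset\Omega_2$. The map
$\widehat{F^{-1}}\circ\hat F$ is continuous on $\overline\Omega_1$,
holomorphic on $\Omega_1^\circ$, and the identity on $\partial\Omega_1$. Hence
it is the identity, and so is the opposite composition.
\end{proof}

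Let $T$ be ample, so that $G\subset\Aut(\Omega)$. We use H. Cartan's theorem,
which is valid for bounded domains in affine varieties \cite[\S5.4]{kob}:
$\Aut(\Omega)$ is a Lie group acting properly, its Lie algebra $\g$ consists
of the holomorphic vector fields which are complete in real time, and
$\g\cap i\g=0$. Under the circle action, $\g^\C=\g\oplus i\g$ splits into
spaces of homogeneous fields. These extend to $N$ by means of the
$\C^*$-action. By completeness, the real flows of the elements of $\g$ are
tangent to $M$.

\begin{lem}\label{fix}
If $T$ is ample and $\Aut(\Omega)$ fixes $o$, then $G$ is a compact Lie group.
\end{lem}
\begin{proof}
By properness, the closure $\overline G$ of $G$ in $\Aut(\Omega)$ is compact.
The elements of $G$ preserve the inner side of $M$, so $\eta(F_*T)>0$ on $M$
for $F\in G$. For $F\in\overline G$ we get $\eta(F_*T)\ge0$, with strict
inequality when $F$ is close to the identity. Hence
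$T_0=\int_{\overline G}F_*T\,dF\in\g$ restricts to a $G$-invariant $CR$ Reeb
vector field on $M$. Now apply Lemma \ref{cpt} to $T_0$.
\end{proof}

\section{Proof of Theorem 1: case with an ample $CR$ Reeb vector field}

In view of Lemma \ref{fix}, this case follows from:

\begin{prop}\label{model}
If $T$ is ample and $\Aut(\Omega)$ does not fix $o$, there is an algebraic
isomorphism $V\simeq\C^{n+1}$ taking $\Omega$ to a polynomial ellipsoid.
\end{prop}

\begin{proof}
Since $o$ can be moved to a smooth point, $V$ is smooth. Let $\mathbb T$ be
a maximal torus of the compact stabilizer of $o$, containing the circle. It
acts on each $A_k$. Let $\mathfrak m=\bigoplus_{k>0}A_k$, and lift a basis of
$\mathfrak m/\mathfrak m^2$ to $n+1$ eigenfunctions of $\mathbb T$. They
generate $R$. So $V=\C^{n+1}$, $o=0$, $\mathbb T$ is diagonal, and $\g^\C$
consists of polynomial vector fields.

\step{Step 1: a subalgebra $\mathfrak{su}(1,1)$}
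The only zero of $T$ is $0$. Hence $F_*T\in\g$ does not vanish at 0 if
$F(0)\neq0$. Thus there is a weight vector $X\in\g^\C$ of $\mathbb T$ with
$X(0)\ne0$. For some coordinate $z$, the homogeneous polynomial $Xz$ does not
vanish at 0, so it is constant, and we may assume $Xz=1$. In particular $X$
lowers degrees, so it is a locally nilpotent derivation of $R$. Replace the
other coordinates $x_j$ by the $\mathbb T$-eigenfunctions
$$w_j=\sum_{\nu\ge0}\frac{(-z)^\nu}{\nu!}X^\nu x_j .$$
Then $(z,w)$ is inverse to the polynomial map $\C\times\{z=0\}\to V$,
$(\zeta,x)\mapsto\exp(\zeta X)x$. So it is a coordinate system, in which
$X=\partial_z$.

Let $-Y$ be the conjugate of $X$ with respect to the real form $\g$, and let
$H=[X,Y]$. Then
$$X-Y,\quad i(X+Y),\quad iH\ \in\ \g .$$
The weight of $Y$ is opposite to that of $X$, so $Y$ raises degrees and
$Y(0)=0$. The field $iH$ commutes with $\mathbb T$. It therefore vanishes at
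0, and by maximality it lies in the Lie algebra of $\mathbb T$. Hence
$H=az\partial_z+E$, with $E=\sum\mu_jw_j\partial_{w_j}$ and $a,\mu_j\in\R$.
Integrating $[\partial_z,Y]=H$ gives
$$Y=\bigl(\tfrac a2z^2+q(w)\bigr)\partial_z+zE+\delta,\qquad
\delta=\sum\delta_j(w)\partial_{w_j},\qquad q(0)=\delta_j(0)=0 .$$
The three fields are tangent to the line $\ell=\{w=0\}$, on which
$X-Y=(1-\frac a2z^2)\partial_z$. The orbit of 0 under this field is bounded,
so $a>0$. Rescaling $X$ and $z$, we arrange $a=2$:
\begin{equation}\label{xhy}
X=\partial_z,\qquad H=2z\partial_z+E,\qquad Y=(z^2+q)\partial_z+zE+\delta .
\end{equation}
Since $[H,X]=-2X$, we have $[H,Y]=2Y$, that is, $Eq=4q$ and
$[E,\delta]=2\delta$.

Let $\psi_t$ be the flow of $h:=X-Y$. Then $\psi_t(0)=(\tanh t,0)$ tends to
the fixed point $p=(1,0)$, so $p\in M$ by properness. As
$\ell\smallsetminus\{0\}$ is a $\C^*$-orbit, $\ell$ is transversal to $M$ and
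$\ell\cap\Omega$ is the unit disc.

\step{Step 2: a local Cayley transform}
Since $Y(0)=0$, the map
$$\Phi=\exp(X)\circ\exp(Y/2)$$
is a biholomorphism from a neighbourhood of $0$ to a neighbourhood of $p$.
On $\ell$ it is $z\mapsto(2+z)/(2-z)$. Pull-back by $\Phi$ preserves the
complex Lie algebra spanned by $X,H,Y$. Restriction to $\ell$ is injective on
this algebra, so we can compute on $\ell$:
$$\Phi^*h=-H,\quad \Phi^*(X+Y)=2X+\tfrac12Y,\quad\Phi^*H=2X-\tfrac12Y .$$
Hence the real flows of $H$, $iX$ and $iY$ are tangent to $\Phi^{-1}(M)$.
This hypersurface is transversal to $\ell$, and $\Phi^{-1}(\Omega)$ meets
$\ell$ in $\{\re z<0\}$. Using $iX$ and $H$, we find that in a small
polydisc $U$
\begin{equation}\label{graph}
\Phi^{-1}(\Omega)=\{z+\bar z+P(w)<0\},\qquad (E+\bar E)P=2P,
\end{equation}
for a smooth real function $P$.

\step{Step 3: all $\mu_j$ are positive}
For small $\varepsilon>0$, the forward orbit of
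$x=\Phi(-\varepsilon,0)\in\Omega$ stays in $\Phi(U)$, where $\psi_t$ is
conjugate to the linear map $e^{-tH}$. The Cauchy estimates bound
$d\psi_t(x)$ independently of $t$. So $\mu_j\ge0$.

It remains to show that $p$ is isolated in the algebraic set $Z=\{h=0\}$. Let
$\rho$ be a defining function of $M$. Near $M$ we have
$(h+\bar h)\rho=u\rho$, with $u$ smooth and real. At $x\in Z\cap M$ this gives
$d\rho\circ Dh(x)=u(x)\,d\rho$. So $u(x)$ is an eigenvalue of the complex
matrix $Dh(x)$, and evaluation on $\ell$ shows that $u(p)=-2$. Consider the
compact set
$$Z_0=\{x\in Z\cap M:\ u(x)=-2\}.$$
Near a point of $Z_0$ we have $Z\subset M$, because $u\rho=0$ on $Z$. There
$u|_Z$ is a continuous root of the monic polynomial $\det(\lambda-Dh)$, whose
coefficients are holomorphic. On each local branch of $Z$ it is therefore
holomorphic outside a proper analytic subset. Being real, it is constant. So
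$Z_0$ is open in $Z$. It is then a compact analytic subset of $\C^{n+1}$,
hence finite, and $p$ is isolated in $Z$.

Thus $\mu_j>0$. Insert the Taylor formula in
$P(w)=e^{2t}P(e^{-t\mu_j}w_j)$ and let $t\to+\infty$. We conclude that $P$ is
a polynomial.

\step{Step 4: $P$ is balanced}
Write $P$ as a finite sum $\sum_{0\le b\le2}P_b$, where $\bar EP_b=bP_b$ and
$EP_b=(2-b)P_b$. Then $\overline{P_b}=P_{2-b}$, and $P_0$ is holomorphic.
Replace the global coordinate $z$ by $z+P_0(w)$. This preserves the form
(\ref{xhy}) of the three fields, with new $q$ and $\delta$, and we get
$P_0=P_2=0$.

The tangency of $iY$ means that $(Y-\bar Y)(z+\bar z+P)=0$ wherever
$z+\bar z+P=0$. At $z=\bar z=-P/2$ this is the polynomial identity
\begin{equation}\label{key}
q-\bar q+(\delta-\bar\delta)P=PS,\qquad
S:=\tfrac12(E-\bar E)P=\sum_b(1-b)P_b .
\end{equation}
Sort the terms by their $\bar E$-weight. The weights of $q$, $\delta P_b$,
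$\bar\delta P_b$ and $\bar q$ are $0$, $b$, $b+2$ and $4$, with $0<b<2$, and
the weights occurring in $PS$ are positive. Hence $q=0$ and
\begin{equation}\label{rec}
\delta P_b=\sum_{b'+b''=b}(1-b'')P_{b'}P_{b''}\qquad(0<b<2).
\end{equation}
Here $b',b''<b$. By induction on $b$, $\delta$ is a locally nilpotent
derivation of the algebra generated by the $P_b$. This algebra is stable
under conjugation, so the same holds for $\bar\delta$. As the two derivations
commute, it holds for $D=\delta-\bar\delta$.

We now use a standard property of such derivations (see \cite{fre}). For
$f\ne0$ in this algebra, let $\deg f$ be the largest $j$ with $D^jf\ne0$.
Leibniz' rule gives $\deg(fg)=\deg f+\deg g$. If $S\ne0$, then $DP=PS$ would
give $\deg P-1=\deg P+\deg S$, which is absurd. So $S=0$, that is, $P=P_1$.
Together with (\ref{rec}), this gives
$$EP=\bar EP=P,\qquad\delta P=0 .$$

\step{Step 5: globalization}
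Let $\Omega_P=\{z+\bar z+P<0\}\subset\C^{n+1}$. The flow $e^{-tH}$ preserves
$\Omega_P$ and contracts $\C^{n+1}$ to 0. So the formula
$\Phi=\psi_{-t}\circ\Phi\circ e^{-tH}$, for large $t$, extends $\Phi$ from
$\Omega_P\cap U$ to an injective holomorphic map $\Omega_P\to\Omega$. We have
$\psi_t\to p$ on an open subset of $\Omega$, hence on all of $\Omega$ by
Vitali's theorem. So this map is onto.

In particular $\Omega_P$ contains no non-constant entire curve. Since
$P(e^{\zeta\mu_j}w_j)=|e^\zeta|^2P(w)$ for $\zeta\in\C$, a point $w\ne0$ with
$P(w)\le0$ would give the curve $\zeta\mapsto(-1,e^{\zeta\mu_j}w_j)$ in
$\Omega_P$. Hence $P>0$ away from 0, and the level sets of $P$ are compact.
The complex flow of $\delta$ preserves them, so it is complete with bounded
orbits, and $\delta=0$ by Liouville's theorem.

Now $Y=z^2\partial_z+zE$ can be integrated explicitly:
$$\Phi(z,w)=(\tilde z,\tilde w)=
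\Bigl(\frac{2+z}{2-z},\ (1-z/2)^{-\mu_j}w_j\Bigr).$$
By analytic continuation this holds on all of $\Omega_P$. The formula defines
a biholomorphism from $\{\re z<0\}\times\C^n$ to $\{|z|<1\}\times\C^n$, and
$$|\tilde z|^2+P(\tilde w)-1=\frac{z+\bar z+P(w)}{|1-z/2|^2}.$$
Therefore $\Omega=\{|z|^2+P(w)<1\}$. On the $w_j$-axis the polynomial $P$ is
a positive multiple of $|w_j|^{2/\mu_j}$, so $m_j=1/\mu_j$ is an integer. The
Remark after Definition \ref{ell} completes the proof.
\end{proof}

\section{Proof of Theorem 1: case without an ample $CR$ Reeb vector field}

By Proposition \ref{amp} we are now in case (A), with $\int_B\omega=0$. We
show that $G$ is compact. In this section $\g$ denotes the space of
infinitesimal automorphisms of $M$, which is not yet known to have finite
dimension.

By Hodge theory on the orbifold $B$, there is a smooth real function
$\varphi$ with $dd^c\varphi=\omega$. By (A), it is not constant, and the open
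set $W=\{d\eta\ne0,\ d\varphi\neq0\}\subset M$ is not empty. The complex
1-form
$$\theta=\eta-d^c\varphi+i\,d\varphi$$
on $M$ is closed, vanishes on $T^{0,1}M$, and satisfies $\theta(T)=1$. Locally
$\theta=d\tau$, where $\tau$ is a $CR$ function with $\im\tau=\varphi$. If $z$
is a holomorphic coordinate in an orbifold chart of $B$, the local $CR$
functions with $Tf=ikf$ are the functions $a(z)e^{ik\tau}$, with $a$
holomorphic.

\begin{lem}\label{const}
For every $\xi\in\g$, the function $\theta(\xi)$ is a real constant.
\end{lem}
\begin{proof}
The function $f=\theta(\xi)$ is $CR$, because $df$ is the Lie derivative of
$\theta$ along $\xi$. Its Fourier components are locally
$f_k=a_k(z)e^{ik\tau}$. By the maximum principle, the globally defined
function $|a_k|=|f_k|e^{k\varphi}$ is a constant $c_k$. Along a critical orbit
of $\varphi$ we have $\im f=d\varphi(\xi)=0$, so
$c_ke^{-k\varphi}=c_{-k}e^{k\varphi}$ there. Applying this at the maximum
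and at the minimum of $\varphi$ gives $c_k=0$ for $k\ne0$. So $f\in A_0$ is
constant, and it is real.
\end{proof}

\begin{lem}\label{one}
The space $\n=\{\xi\in\g:\theta(\xi)=0\}$ has dimension at most 1, and
$\eta(\xi)\not\equiv0$ for $0\ne\xi\in\n$.
\end{lem}
\begin{proof}
The circle acts on $\n$, and the fields with finite Fourier series form a
dense subspace $\n_0$. For $\xi\in\n_0$, the function $\xi z$ is locally a
finite sum $\sum a_k(z)e^{ik\tau}$. If it vanishes on an open set, it
vanishes on the whole connected chart. Then $\xi$ is proportional to $T$
there, hence zero. As $M$ is connected, a non-zero $\xi\in\n_0$ is therefore
non-zero on a dense open set.

Let $\xi,\xi'\in\n_0$, with $\xi\ne0$. On $W$ the real kernel of $\theta$ is a
line field. So $\xi'=u\xi$, with $u$ real, on a connected open subset of $W$
where $\xi\ne0$. The function $u=\xi'z/\xi z$ is $CR$. Being real, it is
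annihilated by $Q$, and so by $Q+[Q,Q]=TM$. Thus $u$ is a constant $c$, and
$\xi'=c\xi$ on all of $M$ by the first paragraph. Hence $\dim\n_0\le1$ and
$\n=\n_0$. Finally, an infinitesimal automorphism tangent to $Q$ vanishes on
$W$, where $Q$ is contact. This proves the last claim.
\end{proof}

The circle acts trivially on $\n$, a real vector space of dimension at most
1. So $\g=\R T\oplus\n$ is abelian, and by Lemma \ref{cpt} it is the Lie
algebra of a torus. Every $F\in G$ preserves the period lattice of this
torus, and so acts on $\g$ with determinant $\pm1$.

Let $c=\theta(F_*T)$, a real constant by Lemma \ref{const}. The closed form
$F^*\theta-c\theta$ vanishes on $T$ and on $T^{0,1}M$, so it is a holomorphic
1-form on $B$. Its imaginary part is the differential of
$\varphi\circ F-c\varphi$. This function is therefore harmonic on $B$, hence
constant, and $F^*\theta=c\theta$. Comparing the oscillations of
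$\varphi\circ F$ and $c\varphi$ gives $c=\pm1$. So $F$ preserves $\n$, and by
the determinant condition it acts on $\n$ by $\pm1$.

Let $G'\subset G$ be the subgroup, of index at most 4, which preserves
$\theta$ and the coorientation of $Q$. If $\n=0$, it fixes $T$. If
$\n=\R\xi$, it acts by isometries on the line $T+\R\xi$, and preserves the
interval on which $\eta(T+a\xi)>0$ everywhere. This interval contains $T$, and
by Lemma \ref{one} it is not the whole line. So the $G'$-orbit of $T$ has at
most two points. In both cases $G_T$ has finite index in $G$, and $G$ is a
compact Lie group by Lemma \ref{cpt}. Together with Theorem \ref{grp} below,
this proves Theorem \ref{main}.

\section{The groups of the ellipsoids and of normal $CR$ 3-manifolds}

The maps in the next statement are well known \cite{bp1}, \cite{ik}, and for
pseudoconvex domains of finite type the structure of the group is given by
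\cite{z2}. We include a proof, which does not need pseudoconvexity, that
there are no other automorphisms. Let $E=\sum m_j^{-1}w_j\partial_{w_j}$, and
let $K_P$ be the group of polynomial automorphisms $f$ of $\C^l$ with
$Ef_j=f_j/m_j$ and $P\circ f=P$.

\begin{thrm}\label{grp}
The group $\Aut(\Sigma_P)=\Aut(D_P)$ consists of the maps
\begin{equation}\label{maps}
(z,w)\mapsto\Bigl(\frac{Az+b}{cz+d},\ \frac{f_j(w)}{(cz+d)^{1/m_j}}\Bigr),
\qquad\begin{pmatrix}A&b\\c&d\end{pmatrix}\in U(k,1),\quad f\in K_P,
\end{equation}
where all roots are defined by one branch of $\log(cz+d)$. The group $K_P$ is
compact, and the sequence $1\to K_P\to\Aut(\Sigma_P)\to PU(k,1)\to1$ is exact.
\end{thrm}
\begin{proof}
The maps (\ref{maps}) are holomorphic near $\overline D_P$ and multiply
$|z|^2+P-1$ by $|cz+d|^{-2}$. By Lemma \ref{ext} it is enough to show that they
exhaust $\Aut(D_P)$. They provide a subalgebra $\mathfrak{su}(k,1)$ of its Lie
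algebra $\g$, whose complexification contains $\partial_{z_j}$ and
$Y_j=z_j(\sum_iz_i\partial_{z_i}+E)$.

The linear field $H=[\partial_{z_1},Y_1]$ is the semisimple element of an
$\mathfrak{sl}_2$-triple. So $\operatorname{ad}H$ is diagonalizable on
$\g^\C$, with integer eigenvalues. The weight of $w_j$ under $H$ is
$1/m_j\notin\Z$. Hence the values at 0 of the elements of $\g$ lie in
$\C^k\times\{0\}$, and the orbit of 0 has dimension $2k$. By (\ref{maps}),
orbits of points with $w\ne0$ have larger dimension. So the orbit of 0 under
the full group is the ball $D_P\cap\{w=0\}$. Restriction to this ball maps
$\Aut(D_P)$ onto $PU(k,1)$, and the kernel $K$ is compact by properness.

The identity component of the automorphism group of a compact Lie group is
compact. So the non-compact simple algebra $\mathfrak{su}(k,1)$ centralizes
$K$. An element $F\in K$ thus commutes with the $\partial_{z_j}$, and has the
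form $(z+g(w),f(w))$ near 0. Commutation with $Y_j$ gives
$$z_j^2+z_jEg_j=(z_j+g_j)^2,\qquad z_jEf_i=z_jf_i/m_i .$$
Setting $z=0$ in the first equation gives $g=0$. By the second, $f$ is a
weighted homogeneous polynomial map. It maps $\{P<1\}$ bijectively onto
itself, so $f\in K_P$. Thus $K=K_P$.
\end{proof}

\begin{corr}\label{list}
Let $M$ be a compact connected normal $CR$ 3-manifold which is not Levi-flat,
and let $G^0$ be the identity component of $G=\Aut(M)$. Then one of the
following holds:
\begin{enumerate}
\item $G$ is compact, and $G^0$ is a circle or a 2-torus;
\item $M$ is the quotient of the standard $S^3$ by the group $\Z_r$ of scalar
$r$-th roots of unity, $r\ge2$, $G$ is compact, and $G^0=U(2)/\Z_r$;
\item $M=\{|z|^2+|w|^{2m}=1\}$ with $m\ge2$, and $G$ is a 4-dimensional group,
mapping onto $PU(1,1)$ with kernel $S^1$;
\item $M$ is the standard $S^3$, and $G=PU(2,1)$.
\end{enumerate}
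\end{corr}
\begin{proof}
If $G$ is not compact, Theorems \ref{main} and \ref{grp} give (3) or (4).
Otherwise choose $T$ as in Theorem \ref{main}(1), so that the circle is central
in $G^0$. An element of $G^0$ acting trivially on $B$ has the form
$x\mapsto e^{iu(x)}x$ on the connected dense set of free orbits. It preserves
$\eta$, so $u$ is constant. Hence the compact connected group $G^0/S^1$ acts
effectively and holomorphically on the Riemann surface $B$. If its dimension
is at most 1, we get (1).

Otherwise it acts transitively, and is a 2-torus or $SO(3)$. In the first case
$G^0$ would be a torus acting transitively on $M$, and the invariant form
$\eta$ would be closed, which is excluded. In the second case there are no
exceptional orbits, and $\eta$ is a connection of non-zero constant curvature
over the round sphere. So $M=S^3/\Z_r$, and $r\ge2$ by compactness of $G$. The
group $G^0$ has dimension 4 and contains $U(2)/\Z_r$, which gives (2).
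\end{proof}

\obs For a strictly pseudoconvex structure on $S^3$ only (1) and (4) remain,
and these are the groups of \cite[Theorem 1]{bel}. Section 5 of \cite{bel}
excludes non-flat structures invariant under an action of
$\mathfrak{sl}_2(\R)$ with one open orbit and one circular orbit. Such actions
reappear in (3), where the Levi form vanishes exactly on the circle
$\{w=0\}$.

\section{Bounded domains with normal boundary}

The domains considered here belong to the class of domains with transverse
symmetries introduced by Barrett \cite{bar}. They include every smoothly
bounded domain which is invariant under a flow $(e^{ik_jt}x_j)$, with
$k_j>0$, and whose boundary is transversal to the curves $(e^{k_jt}x_j)$.

\begin{corr}\label{dom}
Let $D\subset\C^{n+1}$, $n\ge1$, be a bounded domain whose boundary is
$C^\infty$, connected and normal. Then $\Aut(D)$ is non-compact if and only if
$D$ is biholomorphic to a polynomial ellipsoid. In that case the
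biholomorphism can be chosen to be a diffeomorphism of the closures, and every
boundary point at which an orbit of $\Aut(D)$ accumulates has finite D'Angelo
type.
\end{corr}
\begin{proof}
The manifold $M=\partial D$ satisfies (B), so it has an ample $CR$ Reeb vector
field. By the Hartogs--Bochner theorem $D$ is a filling. Lemma \ref{ext}
therefore identifies $D$ with $\Omega$, smoothly up to the boundary. A
non-compact $\Aut(\Omega)$ cannot fix $o$, so $\Omega\simeq D_P$ by Proposition
\ref{model}. The converse follows from (\ref{maps}).

By Theorem \ref{grp} the function $P(w)/(1-|z|^2)$ is invariant. So orbits
accumulate on the boundary only at points with $|z|=1$ and $w=0$. After a
unitary change of $z$ and the Cayley transform of section 4, such a point
becomes the origin of the hypersurface
$$\rho:=z_1+\bar z_1+\tilde P(v)=0,\qquad v=(z_2,\dots,z_k,w),$$
where $\tilde P=|z_2|^2+\dots+|z_k|^2+P(w)$. Near 0 we have
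$\tilde P(v)\ge c|v|^{2m}$, with $c>0$ and $m=\max(1,m_1,\dots,m_l)$. Let
$\gamma=(\gamma_1,\tilde\gamma)$ be a non-constant germ of holomorphic curve
with $\gamma(0)=0$. The series $\tilde P\circ\tilde\gamma$ has no harmonic
terms, so it cannot cancel against $\gamma_1+\bar\gamma_1$. Hence
$$\ord(\rho\circ\gamma)=
\min\bigl(\ord\gamma_1,\ \ord(\tilde P\circ\tilde\gamma)\bigr)
\le2m\ord\gamma ,$$
and the type is at most $2m$.
\end{proof}

\end{document}
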